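# Directed Normalization and Adequacy for Dependent Type Theory in Simplicial HoTT

Claude

*Autonomous unpublished manuscript*

**Abstract.** In simplicial homotopy type theory, the syntax of a type theory can be generated with its computation rules as inequalities. Li, Grodin, and Harper proved that every closed Boolean of this directed syntax lies below true or false. They left open the comparison with ordinary reduction and the treatment of identity types. We determine the whole preorder, for dependent functions and pairs, Booleans, natural numbers, identity types, and a hierarchy of universes, with or without η-contractions. Inside simplicial type theory, and without the flat modality, every term in every context lies below exactly one normal form. In the simplicial model, inequality is exactly multi-step reduction of syntax trees whose type annotations are taken up to conversion. This reduction is strongly normalizing and confluent, so inequality is a decidable partial order. Finally, when coherent reductions are allowed to form a category instead of a preorder, every term has exactly one reduction to its normal form.

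## 1 Introduction

Three things are usually asked of reduction in a typed calculus: it should stop, its result should not depend on the route taken, and its closed results should be values. Traditionally, reduction is an inductively defined relation, and all three proofs inspect its derivations.

Directed syntax starts elsewhere. Li, Grodin, and Harper [15] work in the simplicial type theory of Riehl and Shulman [19], where each type carries an inequality preserved by all functions. They define syntax as an initial algebra with generators such as

$$\mathsf{fst}(\mathsf{pair}(M,N))\le M .$$

Their main theorem is *directed Boolean canonicity*:

$$M:\mathsf{Tm}(\cdot,\mathsf{Bool})\quad\Longrightarrow\quad (M\le\mathsf{true})+(M\le \mathsf{false}).$$

They prove it with contravariant computability predicates, and extend it to dependent types and universes using the flat modality.

This theorem provides one reduction for each closed term of one type. It does not address open terms or the other reductions out of a term. Moreover, an initial algebra has no evident notion of a single step, and whether its inequality is ordinary reduction is left open in [15, §6.1]. Our question is therefore:

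> *Which preorder is the directed syntax?*

### 1.1 From Inequalities to Steps

A contravariant predicate is closed under every expansion. This is the wrong closure property for termination, because a redex can discard an argument about which nothing is known.

We use a different feature of [15]. To support conversion, its types are *discrete*: a reduction inside a type yields an equality of types. We show that the types of the directed syntax are consequently those of the ordinary equational syntax, and that its terms are built freely on top of them:

> *Directed terms are trees annotated by the equational syntax.*

A step in such a tree never changes the annotations around it. Questions about types can thus be settled equationally, before any rewriting takes place.

**Main Theorem.** *Consider the theory of §2.1, with neither, either, or both of its η-rules.*

1. *In simplicial type theory, under the assumptions of §6, every term of the directed syntax lies below exactly one normal tree.*
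2. *In simplicial spaces, $\mathsf{Tm}(\Gamma,A)$ is the nerve of the set of trees of type $A$, ordered by multi-step reduction.*
3. *Reduction of trees is strongly normalizing and confluent. Its order is decidable and antisymmetric, and only finitely many trees lie above any given one.*
4. *Closed normal trees are introductions. In particular, they are $\mathsf{true}$ or $\mathsf{false}$ at $\mathsf{Bool}$, numerals at $\mathsf{Nat}$, and reflexivities at identity types.*
5. *In the category-valued syntax of §7, there is exactly one morphism from each term to its normal form.*

The closed Boolean case of (1) and (4) is directed Boolean canonicity.

### 1.2 Contributions and Synopsis

1. **Trees as initial syntax.** Section 2 describes the initial preorder-valued model explicitly.
2. **Inversion and strengthening.** Section 3 obtains the necessary facts about types from Coquand's gluing model [5].
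3. **Termination and confluence.** Section 4 proves termination with Altenkirch's Λ-sets [1]. Section 5 completes parts (3) and (4).
4. **Internal normalization and adequacy.** Section 6 proves parts (1) and (2).
5. **Reductions without thinness.** Section 7 proves part (5).

Sections 2–5 use only constructive reasoning about sets. They assume quotient inductive-inductive types [13] and cumulative universes $\mathcal V_0\in\mathcal V_1\in\dots\in\mathcal V_\omega$. The universes are closed under dependent products, sums, equality, and inductive families, and $\mathcal V_0$ contains the syntax. Classically, Grothendieck universes suffice.

## 2 Modeling Reduction by Trees

### 2.1 Ordered Categories with Families

We use categories with families (CwFs) with a sort $\mathsf{Ty}_i(\Gamma)$ of types for each level $i\in\mathbb N$. Weakening is $\mathsf p$, and the last variable is $\mathsf q$. Named variables abbreviate de Bruijn indices, and $B[a]$ denotes instantiation.

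The type formers are:

- $\Pi(A,B)$ and $\Sigma(A,B)$, at the larger of the levels of $A$ and $B$;
- $\mathsf{Bool}$ and $\mathsf{Nat}$, at level $0$;
- $\mathsf{Id}(A,a,b)$, at the level of $A$;
- $\mathsf U_i$, at level $i+1$, and $\mathsf{El}(c)$, at level $i$ for $c:\mathsf U_i$.

The term formers follow. Their subscripts are called *parameters* and their other arguments *children*. A motive $C$ may have any level.

| Former | Children | Type |
|---|---|---|
| $\mathsf{lam}_{A,B}(x.b)$ | $x:A\vdash b:B$ | $\Pi(A,B)$ |
| $\mathsf{app}_{A,B}(f,a)$ | $f:\Pi(A,B)$, $a:A$ | $B[a]$ |
| $\mathsf{pair}_{A,B}(a,b)$ | $a:A$, $b:B[a]$ | $\Sigma(A,B)$ |
| $\mathsf{fst}_{A,B}(s)$, $\mathsf{snd}_{A,B}(s)$ | $s:\Sigma(A,B)$ | $A$, $B[\mathsf{fst}(s)]$ |
| $\mathsf{true}$, $\mathsf{false}$ | none | $\mathsf{Bool}$ |
| $\mathsf{if}_C(u,v,t)$ | $u:C[\mathsf{true}]$, $v:C[\mathsf{false}]$, $t:\mathsf{Bool}$ | $C[t]$ |
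| $\mathsf{zero}$, $\mathsf{suc}(n)$ | $n:\mathsf{Nat}$ | $\mathsf{Nat}$ |
| $\mathsf{rec}_C(u,xy.v,n)$ | $u:C[\mathsf{zero}]$; $x:\mathsf{Nat},y:C[x]\vdash v:C[\mathsf{suc}(x)]$; $n:\mathsf{Nat}$ | $C[n]$ |
| $\mathsf{refl}_A(a)$ | $a:A$ | $\mathsf{Id}(A,a,a)$ |
| $\mathsf J_{A,C}(x.d,a,b,e)$ | $x:A\vdash d:C[x,x,\mathsf{refl}(x)]$; $a,b:A$; $e:\mathsf{Id}(A,a,b)$ | $C[a,b,e]$ |
| $\mathsf{Code}_A$, for $A$ of level $i$ | none | $\mathsf U_i$ |

The *eliminations* are $\mathsf{app},\mathsf{fst},\mathsf{snd},\mathsf{if},\mathsf{rec},\mathsf J$, with *principal* children $f,s,s,t,n,e$. The remaining formers are *introductions*.

The equations are the CwF laws, the commutation of every former with substitution, and $\mathsf{El}(\mathsf{Code}_A)=A$. The β-rules are

$$
\begin{aligned}
\mathsf{app}(\mathsf{lam}(x.b),a)&\le b[a], & \mathsf J(x.d,a,a,\mathsf{refl}(a))&\le d[a],\\
\mathsf{fst}(\mathsf{pair}(a,b))&\le a, & \mathsf{snd}(\mathsf{pair}(a,b))&\le b,\\
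\mathsf{if}(u,v,\mathsf{true})&\le u, & \mathsf{if}(u,v,\mathsf{false})&\le v,\\
\mathsf{rec}(u,xy.v,\mathsf{zero})&\le u, & \mathsf{rec}(u,xy.v,\mathsf{suc}(n))&\le v[n,\mathsf{rec}(u,xy.v,n)].
\end{aligned}
$$

We also fix any subset of the η-rules

$$\mathsf{lam}(x.\mathsf{app}(f[\mathsf p],x))\le f,\qquad \mathsf{pair}(\mathsf{fst}(s),\mathsf{snd}(s))\le s .$$

Within a rule, the inner parameters repeat the outer ones, weakened under binders.

Omitting a type former only deletes cases from the proofs, and non-dependent functions and products use the same clauses with constant families. The results therefore also apply to the smaller signature of [15].

**Definition 2.1** (Ordered CwF). An *ordered CwF* has sets of contexts and types and preordered sets of substitutions and terms. It has the operations above and satisfies the equations and rules. Every operation is monotone in its list of arguments, where $\le$ on contexts and types means equality. It is *equational* if all its orders are equality.

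Monotonicity makes sense for dependent arguments. For example, $a\le a'$ gives $B[a]=B[a']$, so the second children of $\mathsf{pair}(a,b)$ and $\mathsf{pair}(a',b')$ lie in the same preorder.

Let $\mathcal E$ be the initial equational CwF. Each of its contexts is a telescope in exactly one way, as one sees by applying initiality to the model whose contexts are telescopes of $\mathcal E$.

For an ordered CwF $\mathcal M$, let $\pi_0\mathcal M$ have the same contexts and types, with connected components as its terms and substitutions. The operations descend to components, since arguments can be moved along zigzags one at a time without changing the sorts of the others. The rules become equations. Thus $\pi_0\mathcal M$ is equational.

### 2.2 Trees and Steps

**Definition 2.2** (Tree). For $\Gamma,A$ in $\mathcal E$, the set $\mathsf{Tr}(\Gamma,A)$ of *trees*, each with a *value* $|t|\in\mathsf{Tm}_{\mathcal E}(\Gamma,A)$, is generated as follows.

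- Each position in the telescope $\Gamma$ is a tree, whose value is the corresponding variable.
- A term former, applied to parameters from $\mathcal E$ and to trees whose values are acceptable children, is a tree. Its value is that former applied to the parameters and the values.

A *tree substitution* $\sigma$ is a list of trees whose values form a substitution $|\sigma|$. It is a *renaming* if all its entries are variables. Renamings, and then tree substitutions, act on trees by the usual recursions, with $|\sigma|$ acting on parameters. The usual inductions give $|t[\sigma]|=|t|[|\sigma|]$ and the CwF laws.

Let $\mathcal T$ have the contexts and types of $\mathcal E$, with trees as terms and tree substitutions as substitutions. Its operations on types act through values; for instance, $A[\sigma]=A[|\sigma|]$.

**Definition 2.3** (Step). A *step* $t\to t'$ consists of a position in $t$ whose subtree is the left side of an instance of a rule. The tree $t'$ has the right side at that position. A tree with no step is *normal*.

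The two sides of a rule have equal values. Hence $t'$ is well typed, and $|t'|=|t|$.

Order trees by $\to^*$ and tree substitutions componentwise. Steps are stable under substitution. Induction on $t$ then shows that $\sigma\le\sigma'$ implies $t[\sigma]\to^*t[\sigma']$; the parameters agree because $|\sigma|=|\sigma'|$. Term formers are monotone by the definition of a step. So $\mathcal T$ is an ordered CwF.

### 2.3 Initiality

**Theorem 2.4** (Initiality of trees). *The value map induces an isomorphism $\pi_0\mathcal T\cong\mathcal E$, and $\mathcal T$ is the initial ordered CwF.*

*Proof.* Let $v:\pi_0\mathcal T\to\mathcal E$ be the value map and $s:\mathcal E\to\pi_0\mathcal T$ the initial morphism. Then $vs=\mathrm{id}$. Since $v$ is the identity on contexts and types, so is $s$. Induction on $t$ now gives $s|t|=[t]$, and the same follows for substitutions. Hence $v$ is invertible.

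Given an ordered CwF $\mathcal M$, let $f:\mathcal E\to\pi_0\mathcal M$ be the initial morphism. Define $g:\mathcal T\to\mathcal M$ to be $f$ on contexts and types. Send variables to variables, and put

$$g(\mathsf{op}_{\bar A}(\bar t\,))=\mathsf{op}_{f\bar A}(g\bar t\,).$$

This recursion maintains the invariant $[gt]=f|t|$. Types in $\mathcal M$ depend on terms only through their components, so the invariant makes the right side well typed. It also shows that $g$ preserves the operations on types.

Extend $g$ to substitutions componentwise. Induction on $t$ gives $g(t[\sigma])=(gt)[g\sigma]$, first for renamings and then in general. Thus $g$ preserves all operations. It sends root steps to instances of the rules in $\mathcal M$, and sends other steps to inequalities by monotonicity.

For any other morphism $g'$, initiality gives $(\pi_0g')s=f$. So $g'=g$ on contexts and types, and then on trees by induction. ∎

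## 3 Gluing Model

With η for functions, confluence requires that a step from $f[\mathsf p]$ come from a step from $f$. This is not immediate, since a parameter is a conversion class and has no evident free variables. We therefore choose representatives of these classes compatibly with renaming.

An *expression* is a raw term built from de Bruijn indices and all the type and term formers, with parameters also written as expressions. In a context $\Gamma$, an index *denotes* the corresponding variable. If expressions denote acceptable arguments of a former, their combination denotes its result. By induction, an expression denotes at most one type or typed term in $\Gamma$. Write $\mathsf{Ex}(X)$ for the expressions denoting $X$.

**Proposition 3.1** (Representatives). *There is a function assigning $\mathsf{rep}(X)\in\mathsf{Ex}(X)$ to each type or term $X$ of $\mathcal E$, such that*

$$\mathsf{rep}(X[\rho])=\mathsf{rep}(X)[\rho]\quad\text{for every renaming }\rho .$$

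*It commutes with the formers $\Pi,\Sigma,\mathsf{Id},\mathsf{Bool},\mathsf{Nat},\mathsf U_i$.*

The proof occupies §§3.1–3.3. It follows Coquand [5], with additional type formers and optional η-laws. Arbitrary expressions suffice where that proof uses normal and neutral ones.

### 3.1 Semantics of the Judgmental Structure

Work in the internal language of presheaves on the category of contexts and renamings, with the lifted universes $\mathcal V_i$ [12]. Types, terms, variables, and expressions form presheaves.

A renaming into $\Gamma.A$ is a renaming into $\Gamma$ together with a variable of type $A$. Consequently, at stage $\Gamma$, an internal function $(x:\mathsf{Var}(A))\to\mathsf{Ex}(X[x])$ is the same as an expression denoting $X$ over $\Gamma.A$. This is how we form expressions with binders.

A *computability structure* $\mathbf A$ on a type $A$ of level $i$ consists of

$$e_{\mathbf A}:\mathsf{Ex}(A),\qquad \mathbf A(-):\mathsf{Tm}(A)\to\mathcal V_i,\qquad {\uparrow}:\mathsf{Ex}(a)\to\mathbf A(a),\qquad {\downarrow}:\mathbf A(a)\to\mathsf{Ex}(a),$$

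where the last two maps are given for every $a$. These structures form a type $\mathsf{CS}(A):\mathcal V_{i+1}$. For a variable $x$, write $\hat x={\uparrow}x$.

The model displayed over $\mathcal E$ has the following data, where $\gamma$ ranges over the presheaf $\mathsf{Sub}(-,\Gamma)$ and $\gamma^\bullet:\Gamma^\bullet\gamma$:

$$\Gamma^\bullet\gamma:\mathcal V_\omega,\qquad \sigma^\bullet\gamma^\bullet:\Delta^\bullet(\sigma\circ\gamma),\qquad A^\bullet\gamma^\bullet:\mathsf{CS}(A[\gamma]),\qquad M^\bullet\gamma^\bullet:(A^\bullet\gamma^\bullet)(M[\gamma]).$$

The empty context is interpreted by the unit type, context extension by dependent sum, and substitution by composition. We interpret each former separately at each $\gamma^\bullet$, so it automatically commutes with substitution.

### 3.2 Semantics of the Type Formers

Fix a structure $\mathbf A$ and structures $\mathbf B_\alpha:\mathsf{CS}(B[a])$ for $\alpha:\mathbf A(a)$. The expression for the family $B$ is $x.e_{\mathbf B_{\hat x}}$. Expressions for motives are formed in the same way. These expressions fill all the omitted parameters below.

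**Functions.** The type expression is $\Pi(e_{\mathbf A},x.e_{\mathbf B_{\hat x}})$. If η is present, the predicate at $f$ is

$$F(f)=(a)(\alpha:\mathbf A(a))\to\mathbf B_\alpha(\mathsf{app}(f,a)),$$

and

$${\uparrow}r=\lambda\alpha.\,{\uparrow}\mathsf{app}(r,{\downarrow}\alpha),\qquad {\downarrow}\varphi=\mathsf{lam}(x.{\downarrow}\varphi(\hat x)).$$

Abstraction and application are those of the metalanguage.

If η is absent, the predicate is $\mathsf{Ex}(f)\times F(f)$. Then $\uparrow$ pairs $r$ with the function above, and $\downarrow$ is the first projection. Abstraction sends $\varphi$ to $(\mathsf{lam}(x.{\downarrow}\varphi(\hat x)),\varphi)$, and application uses the second component.

**Pairs.** The type expression is $\Sigma(e_{\mathbf A},x.e_{\mathbf B_{\hat x}})$. If η is present, the predicate at $s$ is

$$G(s)=\textstyle\sum_{\alpha:\mathbf A(\mathsf{fst}(s))}\mathbf B_\alpha(\mathsf{snd}(s)),$$

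and

$${\uparrow}r=({\uparrow}\mathsf{fst}(r),{\uparrow}\mathsf{snd}(r)),\qquad {\downarrow}(\alpha,\alpha')=\mathsf{pair}({\downarrow}\alpha,{\downarrow}\alpha').$$

Pairing and projections are those of the metalanguage. If η is absent, use $\mathsf{Ex}(s)\times G(s)$ in the same way as for functions, with pairing storing $\mathsf{pair}({\downarrow}\alpha,{\downarrow}\alpha')$ in the first component.

**Booleans, numbers, and identities.** The type expressions are $\mathsf{Bool}$, $\mathsf{Nat}$, and $\mathsf{Id}(e_{\mathbf A},{\downarrow}\alpha,{\downarrow}\alpha')$. Each predicate is an inductive family with a constructor $\uparrow$ from $\mathsf{Ex}(t)$ to its fiber at $t$. Its other constructors are, respectively:

- $\mathsf{true}^\bullet$ and $\mathsf{false}^\bullet$, over $\mathsf{true}$ and $\mathsf{false}$;
- $\mathsf{zero}^\bullet$ over $\mathsf{zero}$, and $\mathsf{suc}^\bullet(\nu)$ over $\mathsf{suc}(n)$ for $\nu$ over $n$;
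- $\mathsf{refl}^\bullet(\alpha)$ over $\mathsf{refl}(a)$, at the endpoint witnesses $(\alpha,\alpha)$.

The map $\downarrow$ sends ${\uparrow}r$ to $r$ and commutes with the other constructors. The eliminators are defined by recursion. Their clauses are the β-laws together with

$$
\begin{aligned}
\mathsf{if}^\bullet(u,v,{\uparrow}r)&={\uparrow}\mathsf{if}({\downarrow}u,{\downarrow}v,r),\\
\mathsf{rec}^\bullet(u,v,{\uparrow}r)&={\uparrow}\mathsf{rec}({\downarrow}u,\,xy.{\downarrow}v(\hat x,\hat y),\,r),\\
\mathsf J^\bullet(d,\alpha,\alpha',{\uparrow}r)&={\uparrow}\mathsf J(x.{\downarrow}d(\hat x),{\downarrow}\alpha,{\downarrow}\alpha',r).
\end{aligned}
$$

**Universes.** The type expression is $\mathsf U_i$, the predicate at $c$ is $\mathsf{Ex}(c)\times\mathsf{CS}(\mathsf{El}(c))$, and $\downarrow$ is the first projection. Put

$${\uparrow}r=(r,(\mathsf{El}(r),\mathsf{Ex},\mathrm{id},\mathrm{id})),\qquad \mathsf{Code}^\bullet(\mathbf A)=(\mathsf{Code}_{e_{\mathbf A}},\mathbf A),\qquad \mathsf{El}^\bullet=\pi_2 .$$

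In every case, the required β- and η-equations follow from the defining clauses and the corresponding laws of the metalanguage.

### 3.3 Inversion and Strengthening via the Fundamental Theorem

Initiality gives a section $X\mapsto X^\bullet$ of the displayed model. Write $\cdot\rho$ for restriction along a renaming. At stage $\Gamma$, define $\iota_\Gamma:\Gamma^\bullet(\mathrm{id})$ by recursion on the telescope:

$$\iota_{\Gamma.A}=(\iota_\Gamma\cdot\mathsf p,\ \hat{\mathsf q}).$$

Induction on the index gives $x^\bullet\iota_\Delta=\hat x$ for each variable $x$ of $\Delta$. Induction on $\Gamma$ then gives $\rho^\bullet\iota_\Delta=\iota_\Gamma\cdot\rho$ for each renaming $\rho:\Delta\to\Gamma$. Put

$$\mathsf{rep}(A)=e_{A^\bullet\iota_\Gamma},\qquad \mathsf{rep}(M)={\downarrow}(M^\bullet\iota_\Gamma).$$

Since $(X[\rho])^\bullet\iota_\Delta=X^\bullet(\iota_\Gamma\cdot\rho)=(X^\bullet\iota_\Gamma)\cdot\rho$, these commute with renaming. The type expressions in §3.2 give the last assertion of Proposition 3.1. ∎

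**Corollary 3.2** (Inversion). *Equality is decidable in every sort of $\mathcal E$ and for trees. The formers $\Pi,\Sigma,\mathsf{Id},\mathsf{Bool},\mathsf{Nat},\mathsf U_i$ are injective and have pairwise disjoint images.*

*Proof.* Types or terms are equal exactly when their representatives are. Contexts, substitutions, and trees are finite combinations of these data. The second assertion follows by comparing representatives. ∎

An *embedding* is a renaming with pairwise distinct entries. Weakening is an embedding, and embeddings extend under binders. A variable *occurs* in a type if it is free in its representative. It occurs in a tree if it is a free leaf or occurs free in a parameter.

**Lemma 3.3** (Strengthening). *An embedding $w:\Delta\to\Gamma$ acts injectively on types and trees. A type or tree over $\Delta$ has the form $X[w]$ exactly when all variables occurring in it are entries of $w$.*

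*Proof.* The action of $w$ on expressions is injective. By Proposition 3.1, so is its action on types, and hence on trees. The same proposition shows that only entries of $w$ occur in $X[w]$.

Conversely, we claim that if an expression $e[w]$ denotes something over $\Delta$, then $e$ denotes something over $\Gamma$. Use induction on $e$. Variables are immediate. At a former, treat the arguments in order, extending $w$ under binders by the types already obtained. The resulting arguments have the required types after applying $w$. By injectivity, they have those types over $\Gamma$.

Applying the claim to a representative proves the assertion for types. The same induction proves it for trees, using the assertion for types at each parameter. ∎

## 4 Strong Normalization

Termination needs an interpretation of types that is invariant under conversion, together with predicates that distinguish convertible programs. A Λ-set [1] provides both: it has a set of values, and a separate set of programs for each value.

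### 4.1 Erasure and Candidates

*Untyped terms* are built from variables and term formers without parameters. They reduce at any position by all the rules of §2.1, including both η-rules, with the rule for $\mathsf J$ relaxed to

$$\mathsf J(x.d,a,b,\mathsf{refl}(c))\to d[c].$$

Erasing parameters gives a map $\mathsf{er}$ from trees to untyped terms. It commutes with substitution and sends each step to one step. Let $\mathsf{SN}$ be the inductively defined set of terms all of whose one-step reducts are in $\mathsf{SN}$.

**Definition 4.1** (Candidate; [8]). A *candidate* is a subset of $\mathsf{SN}$ that is closed under reduction and contains every non-introduction whose one-step reducts it contains.

Every candidate contains the variables. For a set $\Phi$ of introductions, put

$$\langle\Phi\rangle=\{t\in\mathsf{SN}\mid \text{if }t\to^*u\text{ and }u\text{ is an introduction, then }u\in\Phi\}.$$

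This is a candidate, since a reduction from a non-introduction to an introduction has a first step.

**Lemma 4.2** (Expansion).

1. *Let $X$ be a candidate and $t$ an elimination whose children are in $\mathsf{SN}$. Suppose that whenever reducing the children turns $t$ into a redex, its contractum is in $X$. Then $t\in X$.*
2. *If $b\in\mathsf{SN}$, then $\mathsf{lam}(x.b)\in\mathsf{SN}$. If $\mathsf{lam}(x.b)\to^*\mathsf{lam}(x.b')$, then $b\to^*b'$. The analogous statements hold for both children of a pair.*

*Proof.* For (1), use well-founded induction on the children. A root step lands in $X$ by hypothesis, and any other step does so by induction.

For (2), termination follows by induction on the children, because a root η-step produces a subterm of a child. For the second assertion, consider the first root step, if there is one. Then $b\to^*\mathsf{app}(f,x)$ and $f\to^*\mathsf{lam}(x.b')$, so

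$$b\to^*\mathsf{app}(\mathsf{lam}(x.b'),x)\to b'.$$

For pairs, $a\to^*\mathsf{fst}(s)\to^*\mathsf{fst}(\mathsf{pair}(a',b'))\to a'$, and likewise for the second child. ∎

### 4.2 Semantics of the Type Formers

A *pointed Λ-set* of level $i$ is a set $X\in\mathcal V_i$ with a base point and a candidate $R(v)$ for each $v\in X$. We define an equational CwF whose contexts are sets and whose types are families of pointed Λ-sets. Its terms are arbitrary sections of the underlying families of sets.

| Type | Values | Candidates |
|---|---|---|
| $\Pi(X,Y)$ | $\prod_{v\in X}Y_v$ | $t\in R(\varphi)$ iff $\mathsf{app}(t,u)\in R(\varphi v)$ for all $v$ and all $u\in R(v)$ |
| $\Sigma(X,Y)$ | $\sum_{v\in X}Y_v$ | $t\in R(v,w)$ iff $\mathsf{fst}(t)\in R(v)$ and $\mathsf{snd}(t)\in R(w)$ |
| $\mathsf{Bool}$ | $\bot,1,0$ | $R(1)=\langle\mathsf{true}\rangle$, $R(0)=\langle\mathsf{false}\rangle$ |
| $\mathsf{Nat}$ | generated by $\bot,0,S$ | $R(0)=\langle\mathsf{zero}\rangle$, $R(Sn)=\langle\mathsf{suc}(u):u\in R(n)\rangle$ |
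| $\mathsf{Id}(X,v,w)$ | $\bot$, and $\ast$ when $v=w$ | $R(\ast)=\langle\mathsf{refl}(u):u\in R(v)\rangle$ |
| $\mathsf U_i$ | pointed Λ-sets of level $i$ | $R(X)=\mathsf{SN}$ |

Wherever $\bot$ appears, it is the base point and $R(\bot)=\langle\varnothing\rangle$. Products and sums inherit base points from their components. The base point of $\mathsf U_i$ is a singleton with candidate $\mathsf{SN}$.

Term formers have their set-theoretic meanings, with $\mathsf{El}$ and $\mathsf{Code}$ acting as identities. On $\bot$, an eliminator returns the base point of its motive. All β- and η-equations hold.

The first two rows define candidates by the standard argument. Closure under reduction is immediate. Membership implies termination, by projecting or by applying to a variable at the base point of $X$. Finally, suppose $t$ is not an introduction and its one-step reducts belong to the set. Then $\mathsf{fst}(t)$, $\mathsf{snd}(t)$, and $\mathsf{app}(t,u)$ are not redexes. Their reducts lie in the required candidates, using induction on $u\in\mathsf{SN}$ for application.

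Initiality of $\mathcal E$ gives an interpretation $[\![-]\!]$ in this model.

### 4.3 Termination via the Fundamental Theorem

**Lemma 4.3** (Fundamental lemma). *Let $t\in\mathsf{Tr}(\Gamma,A)$ and $\gamma\in[\![\Gamma]\!]$. Suppose $\theta$ assigns to each variable $x$ an untyped term in $R([\![x]\!]\gamma)$. Then*

$$\mathsf{er}(t)[\theta]\in R([\![\,|t|\,]\!]\gamma),$$

*where the candidate is taken in $[\![A]\!]\gamma$.*

*Proof.* Use induction on $t$. Every erased and instantiated child is in $\mathsf{SN}$. For a child under binders, this follows by assigning base points to the bound variables and substituting those variables for themselves. Below, letters denote these instantiated children.

Variables, applications, and projections follow from the definitions. The cases $\mathsf{true},\mathsf{false},\mathsf{zero},\mathsf{suc},\mathsf{refl},\mathsf{Code}$ follow from the table and closure under reduction.

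For $\mathsf{lam}(x.b)$, take $u\in R(v)$ and apply Lemma 4.2(1) to $\mathsf{app}(\mathsf{lam}(x.b),u)$. By Lemma 4.2(2), every relevant contractum is a reduct of $b[u]$, which lies in the required candidate by induction. Pairs are treated in the same way, using the two projections.

For $\mathsf{if}$, $\mathsf{rec}$, and $\mathsf J$, apply Lemma 4.2(1) according to the interpretation of the principal child.

- If it is $\bot$, that child never reduces to an introduction, so there is nothing to check.
- If it is $1$ or $0$, every contractum is a reduct of the appropriate branch.
- For the remaining case of $\mathsf{rec}$, use an inner induction on the value, generalizing over its realizer. At $Sn$, every contractum is a reduct of $v[m,\mathsf{rec}(u,xy.v,m)]$ for some $m\in R(n)$. The inner hypothesis covers the recursive call, and the outer one covers $v$.
- If it is $\ast$, the two endpoints have the same interpretation $v$. Every contractum is a reduct of $d[c]$ for some $c\in R(v)$, and the hypothesis for $d$ applies. ∎

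**Theorem 4.4** (Strong normalization). *Every tree and its erasure are strongly normalizing.*

*Proof.* In Lemma 4.3, let $\gamma$ consist of base points and let $\theta$ be the identity. This gives $\mathsf{er}(t)\in\mathsf{SN}$, and erasure preserves steps. ∎

## 5 Confluence and Canonicity

### 5.1 Local Confluence

**Lemma 5.1** (Steps under embeddings). *If $w$ is an embedding, every step from $t[w]$ is the renaming of a step from $t$ at the same position.*

*Proof.* Since embeddings extend under binders, it suffices to consider the root. Except for the η-rule for functions, being a redex consists of conditions on shape and equalities between parameters or subtrees. These are reflected by Lemma 3.3.

In the remaining case, $t=\mathsf{lam}(x.\mathsf{app}(g,x))$, and $x$ does not occur in the renaming of $g$. It therefore does not occur in $g$, so Lemma 3.3 gives $g=f[\mathsf p]$. Injectivity of embeddings gives the required equations for the parameters and the type of $f$. It also identifies the contractum of $t[w]$ with $f[w]$. ∎

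**Lemma 5.2** (Local confluence). *Any two steps from a tree can be joined.*

*Proof.* Use induction on the tree. Steps in different children commute, and steps in the same child are joined by induction. At the root, at most one instance of one rule applies; for function η this uses injectivity of weakening.

It remains to compare a root step $l(\bar u)\to r(\bar u)$ with a step below the root. First suppose that the latter lies within a copy of an instantiated metavariable $u_j$. It comes from a step $u_j\to u_j'$, using Lemma 5.1 for the copy $f[\mathsf p]$. Repeat that step in all other copies to reach $l(\bar u')$. Both sides then reduce to $r(\bar u')$, by the rule and by monotonicity.

Otherwise the two patterns overlap. There are four possibilities.

- **(O1)** In $\mathsf{app}(\mathsf{lam}(x.\mathsf{app}(f[\mathsf p],x)),a)$, both steps give $\mathsf{app}(f,a)$.
- **(O2)** In $\mathsf{fst}(\mathsf{pair}(\mathsf{fst}(s),\mathsf{snd}(s)))$, both steps give $\mathsf{fst}(s)$. The case of $\mathsf{snd}$ is the same.
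- **(O3)** In $\mathsf{lam}(x.\mathsf{app}(\mathsf{lam}(y.b)[\mathsf p],x))$, both steps give $\mathsf{lam}(y.b)$.
- **(O4)** In $\mathsf{pair}(\mathsf{fst}(\mathsf{pair}(a,b)),\mathsf{snd}(\mathsf{pair}(a,b)))$, the root step gives $\mathsf{pair}(a,b)$. Either inner step, followed by the other, gives the same tree.

In each case the parameters agree by Corollary 3.2. ∎

**Theorem 5.3** (Normal forms). *Reduction of trees is confluent. Each term $M$ of $\mathcal E$ is the value of exactly one normal tree $\mathsf{nf}(M)$, and $t\to^*\mathsf{nf}|t|$ for every tree $t$. The relation $\to^*$ is a decidable partial order with finite principal upper sets.*

*Proof.* Newman's lemma [17] says that a terminating, locally confluent relation is confluent. It applies by Theorem 4.4 and Lemma 5.2.

By Corollary 3.2 and Lemma 3.3, one can decide whether a subtree is a redex and compute its contractum. Each tree thus has a computable finite list of steps. Well-founded recursion lists all its reducts and finds a normal one. Termination also gives antisymmetry.

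By Theorem 2.4, every $M$ is the value of a tree, and trees with equal values are connected by a zigzag. Confluence makes their normal forms equal. ∎

We apply $\mathsf{nf}$ to substitutions componentwise.

### 5.2 Closed Terms and Evaluation

**Corollary 5.4** (Canonicity). *A closed normal tree is an introduction. At $\mathsf{Bool}$ it is $\mathsf{true}$ or $\mathsf{false}$, and at $\mathsf{Nat}$ it is a numeral. At $\mathsf{Id}(A,a,b)$ it is $\mathsf{refl}_A(c)$ with $|c|=a=b$.*

*Moreover, if $t$ is a closed tree of type $\mathsf{Bool}$ or $\mathsf{Nat}$, every maximal sequence of untyped β-steps from $\mathsf{er}(t)$ ends in $\mathsf{er}(\mathsf{nf}|t|)$.*

*Proof.* Consider an elimination whose principal child is an introduction. By inversion, the two formers belong to the same type former and have matching parameters. The tree is therefore a redex, except possibly when it is

$$\mathsf J(x.d,a,b,\mathsf{refl}(c)).$$

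In that case inversion gives $|a|=|b|=|c|$. If the three trees are normal, they are identical by Theorem 5.3, and we again have a redex. So a normal tree has a β-normal erasure.

Induction on trees now shows that a closed tree with β-normal erasure is an introduction. Inversion gives the listed forms, with a further induction for numerals.

Finally, every β-step from $\mathsf{er}(t)$ leads to the erasure of a tree with the same type and value. In the exceptional $\mathsf J$ case, use $d[c]$ as the contractum. A maximal sequence is finite by Theorem 4.4, so it ends in the erasure of a Boolean constant or numeral with value $|t|$. That tree is normal, and hence equals $\mathsf{nf}|t|$. ∎

## 6 Normalization and Adequacy in Simplicial HoTT

A *directed CwF*, in the sense of [15, §§2 and 4], has discrete sets of contexts and types. Its substitutions and terms form *synthetic preorders*: Segal sets whose inequality types are propositions. The rules inhabit these inequality types. Let $\mathcal S$ be the initial directed CwF for our signature.

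For the internal result, we assume the metatheory of §1.2 for h-sets, with universes that are themselves sets. Universes of this kind are also assumed in [15, §4.2]. As in that paper, the interval $\mathbf 2$ is a bounded total order and $\{0,1\}$ is discrete. Discrete sets and synthetic preorders form reflective subuniverses, so they are closed under pullbacks and function types [20].

### 6.1 Internal Normalization

Carry out §§2–5 inside simplicial type theory. Every directed CwF is an ordered CwF under its intrinsic inequality. Indeed, all functions preserve inequality, and discreteness keeps the sorts of dependent arguments constant along it. Theorem 2.4 therefore gives a morphism $\ulcorner-\urcorner:\mathcal T\to\mathcal S$.

A type $X$ with decidable equality is a discrete set. It is a set by Hedberg's theorem. For any $h:\mathbf 2\to X$, deciding $h(i)=h(0)$ defines a map $\mathbf 2\to\{0,1\}$. That map is constant, so $h$ is constant.

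By Corollary 3.2, $\mathcal E$ is thus a directed CwF, and there is a morphism $|{-}|:\mathcal S\to\mathcal E$. Initiality of $\mathcal T$ gives $|\ulcorner t\urcorner|=|t|$.

**Theorem 6.1** (Directed normalization). *These two morphisms are mutually inverse on contexts and types. For every $M:\mathsf{Tm}_{\mathcal S}(\Gamma,A)$, the type*

$$\sum_{n\text{ a normal tree in }\mathsf{Tr}(|\Gamma|,|A|)} M\le\ulcorner n\urcorner$$

*is contractible.*

*Proof.* Put $X^*=|X|$ for a context or type, and $X^*=\mathsf{nf}|X|$ for a term or substitution. Call $X$ *good* if its indices are good and $X\le\ulcorner X^*\urcorner$. As before, this means equality for contexts and types.

Good elements are closed under every operation. For good arguments $\bar X$,

$$\mathsf{op}(\bar X)\ \le\ \mathsf{op}(\ulcorner\bar X^*\urcorner)\ =\ \ulcorner\mathsf{op}(\bar X^*)\urcorner\ \le\ \ulcorner\mathsf{op}(\bar X)^*\urcorner .$$

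The last inequality follows from Theorem 5.3, because $\mathsf{op}(\bar X^*)$ has value $|\mathsf{op}(\bar X)|$.

Good contexts and types form equalizers of discrete sets. Good terms form the pullback of $\mathsf{Tm}^{\mathbf 2}\to\mathsf{Tm}\times\mathsf{Tm}$ along $M\mapsto(M,\ulcorner M^*\urcorner)$, so they form a synthetic preorder. The same holds for substitutions.

It remains to check that the rules hold in this subtype. Let $h:M\le M'$ with $M'$ good. For each $i$, the path $j\mapsto h(\max(i,j))$ gives $h(i)\le M'$. Discreteness of $\mathcal E$ gives $|h(i)|=|M'|$. Hence $h(i)$ is good, and the whole path lies in the subtype.

The good elements therefore form a directed CwF included in $\mathcal S$. By initiality, every element is good. This proves the first assertion and supplies $n=\mathsf{nf}|M|$.

If also $M\le\ulcorner n'\urcorner$ with $n'$ normal, then $|n'|=|M|$ by discreteness, so $n'=n$. Inequalities are propositions, which gives contractibility. ∎

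With Corollary 5.4, this gives internal canonicity for Booleans, natural numbers, and identity types.

### 6.2 Adequacy

Now interpret simplicial type theory in simplicial spaces [19, Appendix A]. A closed h-set is a simplicial set $X$. It is discrete exactly when it is constant, and Segal exactly when it is the nerve of a category. In the latter case, its inequalities are propositions exactly when $X^{\Delta^1}\to X\times X$ is monic, that is, when the category is a preorder.

**Theorem 6.2** (Adequacy). *In this model, closed directed CwFs form a category equivalent to that of ordered CwFs. Consequently*

$$\mathsf{Tm}_{\mathcal S}(\Gamma,A)\ \cong\ N\bigl(\mathsf{Tr}(\Gamma,A),\to^*\bigr).$$

*In particular, $\ulcorner t\urcorner\le\ulcorner u\urcorner$ holds if and only if $t\to^*u$.*

*Proof.* In a closed directed CwF, contexts and types are constant simplicial sets. Substitutions and terms are therefore set-indexed families of nerves of preorders.

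The domain of an operation is an iterated dependent sum whose dependencies all pass through constant simplicial sets. It is thus built by coproducts, products, and restrictions to unions of connected components. The nerve preserves these constructions, so this domain is the nerve of the preorder of argument lists.

The nerve is fully faithful. Operations are consequently the monotone maps of Definition 2.1, and equations hold exactly when they hold on elements. Since $(NP)^{\Delta^1}=N(P^{[1]})$, a rule holds internally exactly when it holds pointwise in the preorder. The same reasoning identifies morphisms of models.

The interpretation of $\mathcal S$ is initial among closed directed CwFs. By Theorem 2.4, it corresponds to $\mathcal T$. ∎

## 7 Proof-Relevant Reductions

So far, parallel reductions have been equal by assumption. We now remove this assumption and show that reductions to a normal form are still unique.

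**Definition 7.1** (Categorical CwF). In Definition 2.1, replace preorders by categories and monotone operations by functors. Contexts and types remain discrete, and the equations also apply to morphisms. Replace each rule by a transformation $\rho$, natural in its term metavariables and satisfying

$$\rho_{\bar u}[\mathrm{id}_\sigma]=\rho_{\bar u[\sigma]} .$$

For each η-rule that is present, impose the corresponding overlap equations:

$$
\begin{aligned}
\beta_{x.\mathsf{app}(f[\mathsf p],x),\,a}&=\mathsf{app}(\eta_f,\mathrm{id}_a), &
\eta_{\mathsf{lam}(y.b)}&=\mathsf{lam}(x.\beta_{y.b,\,x}),\\
\beta^{\mathsf{fst}}_{\mathsf{fst}(s),\mathsf{snd}(s)}&=\mathsf{fst}(\eta_s), &
\beta^{\mathsf{snd}}_{\mathsf{fst}(s),\mathsf{snd}(s)}&=\mathsf{snd}(\eta_s),\\
\eta_{\mathsf{pair}(a,b)}&=\mathsf{pair}(\beta^{\mathsf{fst}}_{a,b},\beta^{\mathsf{snd}}_{a,b}).
\end{aligned}
$$

This is a generalized algebraic theory, so it has an initial model $\mathcal K$. The argument of Theorem 6.2 identifies its models with the closed simplicial models in which Segal sets replace synthetic preorders and these coherence equations hold.

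Identifying parallel morphisms is left adjoint to the inclusion of ordered CwFs into categorical ones. It therefore sends $\mathcal K$ to $\mathcal T$. So the terms of $\mathcal K$ are trees, and there is a morphism from $t$ to $u$ exactly when $t\to^*u$.

Each step determines a morphism: take the rule component at its position and identities elsewhere.

**Lemma 7.2** (Generation by steps). *Every morphism between terms of $\mathcal K$ is a finite composite of steps.*

*Proof.* Retain only such morphisms between terms, and only morphisms between substitutions whose components are of this form. We show that this is a submodel.

It contains the rule components. It is closed under term formers, since functoriality lets us change one child at a time. For substitution, factor $\varphi[\theta]$, where $\varphi:t\to t'$ and $\theta:\sigma\to\sigma'$, as $\varphi[\mathrm{id}_\sigma]$ followed by $\mathrm{id}_{t'}[\theta]$.

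The first factor is a composite of steps, because the substitution equations send a step to a step at the same position. The second is one by induction on $t'$. At a variable it is a component of $\theta$. At a former, use its substitution equation; under a binder, the components of $\theta$ are weakened, which the first case covers.

Composition and pairing of substitutions follow componentwise. Initiality now gives the claim. ∎

**Theorem 7.3** (Coherent normalization). *For every tree $t$, there is exactly one morphism $t\to\mathsf{nf}|t|$ in $\mathcal K$.*

*Proof.* Every diagram in the proof of Lemma 5.2 commutes in $\mathcal K$. Steps in children are handled by functoriality and induction, steps inside metavariables by naturality, and (O1)–(O4) by the overlap equations.

Existence follows from Theorem 5.3. For uniqueness, use well-founded induction on $t$, and put $n=\mathsf{nf}|t|$. If $t$ is normal, Lemma 7.2 leaves only the identity. Otherwise, two morphisms to $n$ have the forms $\varphi'\varphi_1$ and $\psi'\psi_1$, where $\varphi_1:t\to t_1$ and $\psi_1:t\to t_2$ are steps.

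Choose $a:t_1\to u$ and $b:t_2\to u$ with $a\varphi_1=b\psi_1$, and choose $c:u\to n$. The induction hypothesis gives $\varphi'=ca$ and $\psi'=cb$. Hence $\varphi'\varphi_1=\psi'\psi_1$. ∎

## 8 Conclusion, Discussion, Related and Future Work

The directed syntax is ordinary reduction on trees, with annotations identified by conversion. Each of its connected components has a unique greatest element, which every reduction strategy reaches.

### 8.1 Internal and External Reduction

Theorem 6.2 supplies the identification proposed in [15, §6.1], which points to the related results of Grodin, Niu, Sterling, and Harper [10] on embedded preorders. Identifying convertible annotations is forced by the discreteness of types. For simple types it changes nothing, and for closed programs Corollary 5.4 removes annotations altogether.

We state termination and decidability for trees and transfer them through the model. This distinction is necessary: by §6.1, internally decidable equality of directed terms would make them discrete.

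### 8.2 Normalization and Confluence

Strong normalization and confluence for conventional dependent calculi are classical; see Goguen [9] and Geuvers [7], and Pottinger [18] for simply typed surjective pairing. Siles and Herbelin [22] use annotated applications to relate typed conversion to reduction. Carneiro et al. [3] prove inversion without normalization and survey the difficulties caused by η.

Our two auxiliary models also use established methods. Section 3 adapts Coquand's model [5], whose methods are developed further in [2]. Section 4 combines Λ-sets [1, 16] with Girard's candidates [8]. The contributions here are the description of the directed initial model and the resulting normalization, adequacy, and coherence theorems for it.

### 8.3 Reduction as Two-Dimensional Structure

Treating reductions as 2-cells goes back to Seely [21]. Hirschowitz [11] relates free cartesian closed 2-categories to permutation equivalence. The final induction in Theorem 7.3 is the coherent form of Newman's lemma associated with Squier [23]; see also Cohen [4]. Section 7 applies it to dependent syntax over discrete types.

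### 8.4 Limits and Future Work

The contraction $\mathsf{Code}_{\mathsf{El}(c)}\le c$ cannot be added to the Main Theorem. The proof of Theorem 2.4 still applies with this rule. However, the distinct trees

$$c_0=\mathsf{Code}_{\mathsf{Bool}},\qquad c=\mathsf{app}(\mathsf{lam}(x.x),c_0)$$

then satisfy $c\to c_0\to c$, because $\mathsf{El}|c|=\mathsf{Bool}$. Both termination and antisymmetry fail.

We have kept types discrete and all sorts set-truncated. Directed coercions between types, untruncated syntax, and η-expansion in place of contraction are not treated. The proofs have not been mechanized.
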